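\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{conjone}{Joseph's first conjecture}
\newtheorem*{conjtwo}{Joseph's second conjecture}
\newtheorem*{conjthree}{Joseph's third conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Limit points of commuting probabilities by counting cosets]
{Limit points of commuting probabilities\\ by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Pr(G)$ be the probability that two random elements of a finite group $G$ commute. We give a short proof that every limit point of the values of $\Pr$ is rational and that none is approached from below. This was proved by Hegarty for limit points in $\left(\frac{2}{9},1\right]$ and by Eberhard in general. Our argument covers the general case and needs no group theory beyond cosets and the orbit--stabiliser theorem.
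\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{G}$ for the class of finite groups. The \emph{commuting probability} of $G \in \mathcal{G}$ is the rational number
\begin{equation}
\Pr(G) := \frac{|\{(x,y) \in G \times G : xy = yx\}|}{|G|^2}.
\end{equation}
The set $\Pr(\mathcal{G})$ has gaps. It misses the interval $(5/8,1)$, as Gustafson \cite{G} recorded, and Rusin \cite{Ru} found further gaps by studying the groups with $\Pr(G) > 11/32$. In 1977, Joseph \cite{J} made three conjectures about the set as a whole. In stating them, we call $l$ a \emph{limit point} of a set if some sequence in the set, possibly constant, tends to $l$.

\begin{conjone}
$\Pr(\mathcal{G})$ has no irrational limit point.
\end{conjone}

\begin{conjtwo}
$\Pr(\mathcal{G})$ contains no infinite strictly increasing sequence.
\end{conjtwo}

\begin{conjthree}
$\Pr(\mathcal{G})$ contains all of its non-zero limit points.
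\end{conjthree}

There are three earlier arguments with which ours should be compared.

(i) Hegarty \cite{H} proved the first two conjectures for limit points in $\left(\frac{2}{9},1\right]$. He combined Rusin's results, the list of finite subgroups of $\mathrm{PGL}(2,\mathbb{C})$, and a formula for $\Pr(G)$ as a sum of unit fractions when $G$ has a large abelian normal subgroup.

(ii) Eberhard \cite{E} proved the first two conjectures in full. He started from the theorem of P.~M.~Neumann \cite{PN} that, if $\Pr(G)$ is bounded away from zero, then $G$ has a normal subgroup of bounded index whose commutator subgroup has bounded order. He strengthened this using a theorem of Baer, and then reduced the problem to sums of unit fractions using a theorem of P.~Hall and a computation with characters.

(iii) Browning \cite{B} proved all three conjectures, using Neumann's theorem and a Fourier-analytic equidistribution result for commutators.

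The purpose of this note is to give a simpler proof of the theorem of Hegarty and Eberhard.

\begin{main}
Let $l \in [0,1]$ be a limit point of $\Pr(\mathcal{G})$. Then
\par (i) $l$ is rational,
\par (ii) for some $\epsilon = \epsilon_l > 0$, no finite group $G$ satisfies $l - \epsilon < \Pr(G) < l$.
\end{main}

The main theorem of \cite{H} is the case $l > 2/9$. The proof below is self-contained, and it involves no commutator subgroups, characters or structure theorems. Section 2 contains a lemma on how much of a group can be left uncovered by cosets of bounded index. In Section 3 we apply it to groups with bounded conjugacy classes, and reduce the general case to that one by the pigeonhole principle. Section 4 says which ideas are borrowed, and from where.

\section{Preliminaries}

All groups are finite, all cosets are left cosets, and $\mathbb{N} = \{1,2,\dots\}$. We put $x^g = g^{-1}xg$ and write $x^G$ for the conjugacy class of $x$ in $G$. Since $|C_G(x)| = |G|/|x^G|$, we have
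\begin{equation}\label{eq:mean}
\Pr(G) = \frac{1}{|G|} \sum_{x \in G} \frac{1}{|x^G|}.
\end{equation}
Recall also that $(V : V \cap U) \leq (G:U)$ for any subgroups $U,V$ of $G$. In particular, the index of an intersection of subgroups is at most the product of their indices.

We use a sequential form of Hegarty's notion of a good set.

\begin{definition}
A set $S \subseteq \mathbb{R}$ is \emph{good} if every sequence in $S$ has a subsequence $(s_i)$ which tends to a rational number $q$ and satisfies $s_i \geq q$ for all $i$.
\end{definition}

Any limit point $l$ of a good set $S$ is rational. Moreover, $S$ misses some interval $(l-\epsilon,l)$, since otherwise it would contain a sequence tending to $l$ with every term less than $l$. It is therefore enough to prove that $\Pr(\mathcal{G})$ is good.

Finite sets of rationals are good, and so are subsets of good sets. If $S_1,\dots,S_k$ are good and $c_1,\dots,c_k$ are positive rationals, then
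\begin{equation}\label{eq:sum}
\{c_1 s_1 + \dots + c_k s_k : s_j \in S_j\} \quad \text{is good},
\end{equation}
as one sees by passing to a subsequence once for each summand.

In the next lemma, there is no bound on the number of cosets.

\begin{lemma}\label{lem:cosets}
For $n \in \mathbb{N}$, let $\mathcal{D}_n$ be the set of all ratios $|Y|/|G|$, where $G \in \mathcal{G}$ and $Y$ is what remains of $G$ after deleting a family, possibly empty, of cosets of subgroups of index at most $n$. Then $\mathcal{D}_n$ is good.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $\mathcal{D}_1 = \{0,1\}$. Let $n \geq 2$, and let $G$ and $Y$ be as in the statement. Choose deleted cosets $g_1U_1,\dots,g_kU_k$, with $k$ as large as possible, such that
\[
V := U_1 \cap \dots \cap U_k \quad \text{has index exactly $n^k$ in $G$.}
\]
We allow $k = 0$, in which case $V = G$. This choice has two consequences.

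First, $xV \mapsto (xU_1,\dots,xU_k)$ is an injection from $G/V$, which has $n^k$ elements, into $G/U_1 \times \dots \times G/U_k$, which has at most $n^k$. So it is a bijection, and each $U_j$ has index $n$. The elements outside all the $g_jU_j$ thus make up exactly $(n-1)^k$ cosets of $V$, and hence
\begin{equation}\label{eq:small}
\frac{|Y|}{|G|} \leq \left(1 - \frac{1}{n}\right)^k.
\end{equation}

Second, every deleted coset $gU$ satisfies $(V : V \cap U) \leq n-1$. Indeed, this index is at most $n$, and if it were $n$ we could add $gU$ to our list. For $x \in G$, the set $V \cap x^{-1}Y$ is obtained from $V$ by deleting the sets $V \cap x^{-1}gU$, each of which is empty or a coset of the corresponding $V \cap U$. Therefore
\[
\frac{|xV \cap Y|}{|V|} = \frac{|V \cap x^{-1}Y|}{|V|} \in \mathcal{D}_{n-1}.
\]
Averaging over the cosets $xV$, we find that
\begin{equation}\label{eq:average}
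\frac{|Y|}{|G|} \ \text{ is the mean of $n^k$ numbers, each in $\mathcal{D}_{n-1}$.}
\end{equation}

Now take a sequence in $\mathcal{D}_n$, and attach an integer $k$ to each term in this way. If these integers are unbounded, then by \eqref{eq:small} some subsequence tends to $0$, and its terms are non-negative. Otherwise infinitely many terms share the same $k$. These terms lie in a single good set, by \eqref{eq:average}, \eqref{eq:sum} and the induction hypothesis. In both cases we obtain a subsequence of the required kind.
\end{proof}

\section{Proof of Main Theorem}

We first treat groups whose conjugacy classes have bounded size.

\begin{lemma}\label{lem:bounded}
For $m \in \mathbb{N}$, let $\mathcal{B}_m$ be the class of finite groups in which every conjugacy class has at most $m$ elements. Then $\Pr(\mathcal{B}_m)$ is good.
\end{lemma}

\begin{proof}
Let $H \in \mathcal{B}_m$ and, for $1 \leq r < m$, put $Y_r := \{x \in H : |x^H| \leq r\}$. Suppose that $x \in H \setminus Y_r$. Choose $b_1,\dots,b_{r+1} \in H$ such that the conjugates $x^{b_j}$ are distinct, and let
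\[
U := C_H(b_1) \cap \dots \cap C_H(b_{r+1}).
\]
Then $(H:U) \leq m^{r+1} \leq m^m$. For every $u \in U$, the $r+1$ elements
\[
(xu)^{b_j} = x^{b_j}u
\]
are again distinct, so the whole coset $xU$ lies outside $Y_r$. Thus $H \setminus Y_r$ is a union of cosets of subgroups of index at most $m^m$, which means that $|Y_r|/|H| \in \mathcal{D}_{m^m}$.

For $1 \leq c \leq m$ we have $\frac{1}{c} = \frac{1}{m} + \sum_{r=c}^{m-1} \frac{1}{r(r+1)}$. Substituting this into \eqref{eq:mean} gives
\begin{equation}
\Pr(H) = \frac{1}{m} + \sum_{r=1}^{m-1} \frac{1}{r(r+1)} \cdot \frac{|Y_r|}{|H|},
\end{equation}
and the result follows from Lemma \ref{lem:cosets} and \eqref{eq:sum}.
\end{proof}

We now show, in three steps, that $\Pr(\mathcal{G})$ is good. Let $(G_i)$ be any sequence of finite groups. After passing to a subsequence, we may assume that $\Pr(G_i)$ tends to a limit $l$. We must prove that $l$ is rational and that $\Pr(G_i) \geq l$ for infinitely many $i$. This is clear if $l = 0$, so suppose that $l > 0$. For $r \in \mathbb{N}$, put
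\[
X_i(r) := \{x \in G_i : |x^{G_i}| \leq r\}.
\]
In any group $G$ we have $|(x^{-1})^G| = |x^G|$ and $(xy)^G \subseteq x^G y^G$. Hence
\begin{equation}\label{eq:product}
X_i(r)^{-1} = X_i(r), \qquad X_i(r)X_i(s) \subseteq X_i(rs).
\end{equation}

\medskip
\noindent\emph{Step 1: The sets $X_i(r)$ stop growing.} Define the constants
\[
\delta_r := \limsup_{i \to \infty} \frac{|X_i(r)|}{|G_i|}, \qquad \delta := \sup_{r} \delta_r \leq 1.
\]
By \eqref{eq:mean}, $\Pr(G_i) \leq |X_i(r)|/|G_i| + 1/r$ for all $i$ and $r$, so $\delta \geq l > 0$. Fix $t$ with $\delta_t > \delta/2$, and pass to a subsequence along which $|X_i(t)|/|G_i| \to \delta_t$. We claim that, for each fixed $r$,
\begin{equation}\label{eq:stable}
X_i(r) \subseteq X_i(t^2) \quad \text{for all sufficiently large $i$.}
\end{equation}
Indeed, since $\delta_{rt} \leq \delta < 2\delta_t$, we have $|X_i(rt)| < 2|X_i(t)|$ for all large $i$. For such $i$ and any $g \in X_i(r)$, the sets $gX_i(t)$ and $X_i(t)$ both lie in $X_i(rt)$, and each fills more than half of it. So they meet, and $g \in X_i(t)X_i(t)^{-1} \subseteq X_i(t^2)$.

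\medskip
\noindent\emph{Step 2: They stop at a subgroup.} Put $H_i := X_i(t^2)$. By \eqref{eq:product}, and \eqref{eq:stable} with $r = t^4$, we have
\[
H_iH_i \subseteq X_i(t^4) \subseteq H_i
\]
for large $i$. As $H_i$ is finite and contains $1$, it is then a subgroup, and by its definition it belongs to $\mathcal{B}_{t^2}$. It contains $X_i(t)$, so its index is less than $2/\delta$ for large $i$. Passing to a subsequence, we may assume that every $H_i$ is a subgroup, and that $n := (G_i : H_i)$ does not depend on $i$.

\medskip
\noindent\emph{Step 3: This subgroup accounts for almost all commuting pairs.} Fix $r$. By \eqref{eq:stable}, if $i$ is large then every element of $G_i \setminus H_i$ has more than $r$ conjugates. Counting the commuting pairs with at least one entry outside $H_i$, we get
\begin{equation}\label{eq:split}
0 \leq \Pr(G_i) - \frac{\Pr(H_i)}{n^2} \leq \frac{2}{|G_i|} \sum_{x \in G_i \setminus H_i} \frac{1}{|x^{G_i}|} \leq \frac{2}{r}.
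\end{equation}
Since $r$ was arbitrary, $\Pr(H_i) \to n^2 l$. By Lemma \ref{lem:bounded}, the number $n^2 l$ is rational and $\Pr(H_i) \geq n^2 l$ for infinitely many $i$. Hence $l$ is rational and, by the first inequality in \eqref{eq:split}, $\Pr(G_i) \geq l$ for infinitely many $i$. The Main Theorem follows. \qed

\section{Discussion}

The plan of writing $\Pr(G)$ as $\Pr(H)/(G:H)^2$ plus a small non-negative error is Eberhard's \cite{E}, and it is also used by Browning \cite{B}. Starting from the elements with few conjugates is the usual way to prove P.~M.~Neumann's theorem (see \cite{PN} and \cite[Section 2]{E}). Our subgroup $H_i$ plays the part that the FC-centre plays for compact groups in \cite{HR} and \cite{AM}. The reduction is short here because we ask only that $H_i$ have bounded conjugacy classes, and for this the familiar fact that two subsets of density greater than $1/2$ must meet is enough.

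The centraliser trick in Lemma \ref{lem:bounded} comes from the standard proof of B.~H.~Neumann's theorem \cite{BN} that a group with bounded conjugacy classes has a finite commutator subgroup (see \cite[Section 14.5]{Ro}). There it is applied to one element with the largest possible number of conjugates. We apply it to every element, and have no need of the theorem itself.

Lemma \ref{lem:cosets} is a group-theoretic version of Tantau's theorem \cite{T} that, for fixed $w$, the satisfaction probabilities of $w$-CNF formulas contain no infinite strictly increasing sequence. The link is that a clause with $w$ literals on distinct variables excludes a coset of a subgroup of index $2^w$ in $C_2^N$. Our proof adapts a dichotomy that is well known in that subject (see \cite{AW} and \cite{T}): either there are many independent clauses, or fixing boundedly many variables shortens every clause. Applying this lemma to the sets $Y_r$ is the main point at which we depart from \cite{H}, \cite{E} and \cite{B}, and it is what allows us to dispense with both the structure theory and the characters.

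Those papers do give finer information than the Main Theorem. In particular, we have not reproved Eberhard's approximation of $\Pr(G)$ by short sums of unit fractions, nor Joseph's third conjecture, for which we refer to \cite{B}.

\end{document}
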